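# Lossless recovery of polarization entanglement from radiative cascades

Claude

*Autonomous unpublished manuscript*

## Abstract

Photon pairs from a radiative cascade lose polarization entanglement when they are collected over a wide aperture, because their polarization is correlated with their wavevector. For quantum dots in microcavities, this effect was recently shown to impose a choice between brightness and fidelity. Here we prove that the choice can be avoided. We first derive the exact limit of wavefront correction in the pupil. For any polarization mask followed by any spatial filter, the product of pair rate and concurrence is bounded by a number computable from the far-field intensity and degree of polarization. The bound is attained for symmetric sources, and it excludes full recovery whenever the far field is locally polarized. We then show that the same ingredients in the opposite order suffice. For a cylindrical source, one interferometer and one q-plate per photon return the Bell state for every collected pair, at any aperture, with no knowledge of the emission pattern. A similar decoder exists for every structure with a mirror plane and at least threefold rotational symmetry, and no lower symmetry admits one. When odd spatial modes are discarded, a displacement of the emitter in a cylindrical cavity affects the fidelity only at fourth order.

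---

Radiative cascades are a natural source of entangled photons, and the biexciton (XX)–exciton (X) cascade of a quantum dot (QD) can deliver them on demand [1]. It has been known since the first proposals for optical Bell tests that the correlations weaken as the collection angle grows [2]. Laneve *et al.* [3] recently resolved this effect in wavevector space and found it to be strong for a QD in a circular Bragg resonator. With multimode fibres they measured a Bell-state fidelity of 0.60(2). Single-mode fibres raised it to 0.94(1), but kept only about 30% of the coincidences. They suggested that new cavities, or polarization-sensitive shaping of the wavefront, might remove this trade-off, and left the question open.

Existing remedies either discard light or are tailored to one source. Single-mode fibres [4] and shaped apertures [5,6] belong to the first group. Cavities engineered for mode overlap or a Gaussian far field [7,8] and phase compensators for down-conversion [9] belong to the second. Dynamic phase control [10] treats the fine-structure splitting, which is a separate mechanism.

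Here we determine how far correction in the pupil can go, and then construct a fixed passive device that removes the trade-off entirely. We build on two known ideas. One is that a channel mixing unitary operations can be inverted by measuring its environment [11]. The other is that symmetry can protect quantum information [12], as shown for photons scattered by nanostructures [13,14]. The optical components we use are also known [15–18]. Our contributions are the tight bound, the explicit pattern-independent decoder for cascaded emission, and the classification of the symmetries that allow it. We begin with the model; all proofs are given in the Methods.

After collimation, each emission direction $(\theta,\phi)$ corresponds to a point $\mathbf k$ of the pupil. For photon $j=1,2$ (XX and X), let $J_j(\mathbf k)$ be the $2\times2$ matrix whose columns are the fields of the $x$ and $y$ dipoles in the $\{H,V\}$ basis. The state of Ref. [3] is then

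$$
|\Psi(\mathbf k,\mathbf k')\rangle=J_1(\mathbf k)\otimes J_2(\mathbf k')\,|\phi^+\rangle ,\qquad |\phi^+\rangle=\frac{|HH\rangle+|VV\rangle}{\sqrt2}. \tag{1}
$$

We omit $j$ when discussing one photon. Its intensity $w=\frac12\operatorname{tr}JJ^\dagger$ is normalized to $\int w\,d\mathbf k=1$, and $D(\mathbf k)$ is the degree of polarization (DOP) of $JJ^\dagger$. For any subsequent optics, $P$ denotes the fraction of collected pairs that is retained. The fidelity $F$ to $|\phi^+\rangle$ and the concurrence $C$ refer to the retained pairs, with the spatial modes traced out.

If the structure and the collection optics are invariant under a rotation or reflection $g$ of the transverse plane about the emitter, then

$$
J(g\mathbf k)=g\,J(\mathbf k)\,g^{-1}. \tag{2}
$$

We call a source *symmetric* if Eq. (2) holds for a group $C_{nv}$ with $n\ge3$, that is, for an $n$-fold axis and a mirror plane containing it. This covers centred emitters in circular Bragg resonators, micropillars, planar cavities, hexagonal nanowires and H1 photonic-crystal cavities.

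For cylindrical symmetry ($C_{\infty v}$), the pattern is fixed by the complex amplitudes $E_p(\theta)$ and $E_s(\theta)$ of the radial and azimuthal polarizations:

$$
J=a(\theta)\,\mathbb 1+b(\theta)\,Q(\phi),\qquad Q=\sigma_z\cos2\phi+\sigma_x\sin2\phi , \tag{3}
$$

where $a=(E_p+E_s)/2$ and $b=(E_p-E_s)/2$. This is the familiar separation into a polarization-preserving term and a spin–orbit term [19]. The weight of the latter is

$$
\epsilon=\int|b|^2d\mathbf k=\frac12\int w\left(1-\sqrt{1-D^2}\,\cos\Delta\right)d\mathbf k , \tag{4}
$$

where $\Delta$ is the phase of $E_p/E_s$. The uncorrected state depends on the cavity only through this number:

$$
\rho=F\,|\phi^+\rangle\langle\phi^+|+\frac{u}{2}\Big(|\phi^-\rangle\langle\phi^-|+|\psi^+\rangle\langle\psi^+|\Big)+\frac{\epsilon_1\epsilon_2}{2}|\psi^-\rangle\langle\psi^-| , \tag{5}
$$

with

$$
u=\epsilon_1+\epsilon_2-2\epsilon_1\epsilon_2,\qquad F=(1-\epsilon_1)(1-\epsilon_2)+\tfrac12\epsilon_1\epsilon_2,\qquad C=\max(0,2F-1).
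$$

The three mixing weights of Ref. [3] are therefore $p_1=u$, $p_3=\epsilon_1\epsilon_2$ and $p_2=(p_1-p_3)/2$. If the two lines have equal $\epsilon$, entanglement disappears at $\epsilon=1/3$.

We now ask what wavefront shaping can achieve. Let each photon cross a *mask*, meaning an arbitrary passive Jones matrix $M_j(\mathbf k)$ in the pupil. This describes a thin metasurface, a spatial light modulator or a patterned polarizer. Let it then cross any passive *polarization-blind* optics, which act identically on both polarizations, such as lenses, apertures, mode converters and ideal fibres. Our first result is that every such arrangement obeys

$$
P\,C\le\kappa_1\kappa_2,\qquad \kappa_j=\frac12\left(1+\int w_j\sqrt{1-D_j^2}\;d\mathbf k\right). \tag{6}
$$

The inequality needs no symmetry. For every symmetric source it is attained with $C=1$, so $\kappa_1\kappa_2$ is the exact maximum yield of Bell pairs for this class of optics. It can be evaluated from the intensity and DOP maps that back-focal-plane polarimetry provides. It is below one as soon as part of the light is locally polarized, as was observed in Ref. [3]. No pupil mask, however finely patterned, then recovers all the entanglement.

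For cylindrical sources we also find the exact maximum yield at $C=1$ when only one of the two ingredients is used:

$$
P_{\rm mask}=\prod_{j}\Big(1-\int w_jD_j\,d\mathbf k\Big),\qquad P_{\rm blind}=(1-\epsilon_1)(1-\epsilon_2). \tag{7}
$$

The second formula assumes $\epsilon_j\le2/3$.

These limits disappear if the polarization-blind optics come first. Rotating the image by 90°, with the polarization held fixed, preserves the first term of Eq. (3) and reverses the sign of the second. A balanced interferometer with this rotation in one arm [15] therefore sends the two terms to different ports. Moreover, $Q(\phi)$ is the Jones matrix of a half-wave q-plate of charge one [16], and $Q^2=\mathbb 1$. Placing this plate in the second port gives

$$
a\,\mathbb 1+b\,Q\;\xrightarrow{\ \text{interferometer}\ }\;\begin{pmatrix}a\,\mathbb 1\\ b\,Q\end{pmatrix}\;\xrightarrow{\ \text{q-plate}\ }\;\begin{pmatrix}a\\ b\end{pmatrix}\otimes\mathbb 1 . \tag{8}
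$$

Both ports now carry the polarization of the dipole at every point, and no light has been removed. The two beams can be sent side by side through one polarization analyser. The functions $a$ and $b$ play no part in the design.

The construction extends to every symmetric source. Choose $y\to-y$ as the mirror and expand $J=f_0\mathbb 1+f_x\sigma_x+f_y\sigma_y+f_z\sigma_z$. Equation (2) forces the four scalar functions into four different symmetry classes, listed in Table 1. A two-arm interferometer sorts the light by mirror parity [17]. An $n$-arm interferometer in each output then sorts it by orbital angular momentum $\ell$ modulo $n$ [18]. The exit port identifies the Pauli matrix that acted on the photon, and uniform half-wave plates (HWPs) undo it.

| Mirror parity | $\ell \bmod n$ | Term reaching the port | Correction |
|---|---|---|---|
| even | $0$ | $f_0\mathbb 1$ | none |
| even | $\ne0$ | $f_z\sigma_z$ | HWP at 0° |
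| odd | $\ne0$ | $f_x\sigma_x$ | HWP at 45° |
| odd | $0$ | $f_y\sigma_y$ | both plates |

**Table 1. Decoder for a source with $C_{nv}$ symmetry, $n\ge3$.**

This gives our main result. *For each $n\ge3$ there is one lossless linear device $U_n$ such that, for every pair of emission patterns with $C_{nv}$ symmetry,*

$$
(U_n\otimes U_n)|\Psi\rangle=|\chi_1\rangle|\chi_2\rangle\otimes|\phi^+\rangle ,\qquad\text{and hence}\qquad P=F=C=1 . \tag{9}
$$

Here $\chi_j$ are normalized spatial modes spread over the output ports. The device needs only to be aligned with the axis and a mirror plane. The aperture is arbitrary, and the patterns may differ between XX and X or vary across each line. Since the polarization has factored out, later polarization-blind optics cannot degrade it.

The symmetry requirement cannot be weakened. The remaining point groups of the plane are the pure rotation groups, a single mirror, and $C_{2v}$. *For each of these groups, and any fixed devices acting separately on the two photons, some pattern with that symmetry yields no entanglement at the output.* This holds even for lossy or measurement-based devices, and even though the full spatial and polarization state of that pair carries one ebit. A pattern-independent decoder thus exists exactly for the symmetry classes covered by Eq. (9).

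Table 2 compares the strategies for the two dipoles in vacuum considered in Ref. [3]. With full-sphere collection, the uncorrected polarization state is separable, yet the decoder turns every emitted pair into a Bell pair.

| | Hemisphere | Full sphere |
|---|---|---|
| Uncorrected $F$ | 99/128 | 3/8 |
| Uncorrected $C$ | 35/64 | 0 |
| Best yield, mask alone | 1/4 | 1/4 |
| Best yield, polarization-blind optics alone | 49/64 | 1/4 |
| Best yield, mask followed by blind optics | 49/64 | 49/64 |
| Yield of the decoder | 1 | 1 |

**Table 2. Exact values for in-plane dipoles in vacuum.** Yields are values of $P$ at $C=1$. The full sphere corresponds to an ideal, infinitely deep parabolic mirror.

Two imperfections are likely to matter in practice. The first is a phase error $\gamma$ in the interferometer of Eq. (8). The output is then given exactly by Eq. (5), with the replacement

$$
\epsilon\to\sin^2(\gamma/2). \tag{10}
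$$

The cavity has dropped out, so the residual error is a property of the interferometer alone. If the two interferometers fluctuate independently with $\langle\cos\gamma\rangle=0.98$, every cylindrical source gives $F\approx0.98$ at $P=1$.

The second imperfection is a lateral displacement $d$ of the emitter. For even $n$, the first-order change of the field has odd $\ell$ and leaves through separate ports. If these ports are discarded, then within the model of Eq. (1),

$$
1-F\le\Big(L_2d^2+\tfrac14L_2^2d^4\Big)^2,\qquad 1-P=O(d^2), \tag{11}
$$

where $L_2$ bounds the second derivative of the pattern with respect to the emitter position. In the q-plate version, an additional interferometer with a 180° rotation performs this rejection. The same step removes all light from a dipole along the optical axis, as a centred single-mode fibre does [4], but it keeps all light from the in-plane dipoles. An atomic $0\to1\to0$ cascade therefore also yields an exact Bell state at any aperture.

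We can now return to the resonator of Ref. [3]. A polarization-blind filter cannot increase the number of pairs in $|\phi^+\rangle$. At a fidelity of 0.94, better mode matching could thus retain at most $0.60/0.94\approx64\%$ of the pairs. For a symmetric source, the decoder instead delivers the density matrix seen through single-mode fibres at the count rate of multimode collection. If that resonator is symmetric, ideal optics would give the fidelity of 0.94 with about 3.3 times the reported single-mode coincidence rate. A gain remains for any decoder transmission above 55% per photon.

This is a prediction, and we have not tested it experimentally. It requires that the polarization changes caused by real image rotators be compensated. The decoder also does not repair imperfections of the emitter, such as a fine-structure splitting. If one single-mode fibre per photon is needed, the mode $\chi_j$ must still be matched to it. That step depends on the pattern, but its errors cost only rate.

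In conclusion, the wavevector–polarization correlation of a symmetric cascade source imposes no intrinsic trade-off between brightness and entanglement. The trade-off belongs to a class of collection optics, for which Eq. (6) gives the exact limit. With a decoder in place, a cavity can be optimized for extraction efficiency and Purcell enhancement, provided that it keeps a mirror plane and at least a threefold axis.

## Methods

### Emission maps and symmetry

Let $\mathcal H$ be the space of square-integrable functions on the pupil. We write $V:\mathbb C^2\to\mathcal H\otimes\mathbb C^2$ for the map $e\mapsto J(\cdot)e$, so that $|\Psi\rangle=(V_1\otimes V_2)|\phi^+\rangle$. The photons are distinguished by their frequencies.

If the apparatus is invariant under $g$, the dipole $ge$ radiates the transformed field of the dipole $e$. Thus $J(g\mathbf k)ge=gJ(\mathbf k)e$, which is Eq. (2).

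The mirror is $g=\sigma_z$, and the rotation by $\alpha$ is $g_\alpha=e^{-i\alpha\sigma_y}$. The rotation commutes with $\sigma_y$, while

$$
g_\alpha\sigma_zg_\alpha^{-1}=\sigma_z\cos2\alpha+\sigma_x\sin2\alpha,\qquad g_\alpha\sigma_xg_\alpha^{-1}=\sigma_x\cos2\alpha-\sigma_z\sin2\alpha . \tag{12}
$$

For $n\ge3$ we have $\sum_{t=0}^{n-1}e^{4\pi it/n}=0$. Both expressions in Eq. (12) therefore average to zero over $\alpha=2\pi t/n$.

It follows that a matrix commuting with these rotations lies in the span of $\mathbb 1$ and $\sigma_y$. If it also commutes with the mirror, it is a multiple of $\mathbb 1$. Applying this to $V^\dagger V=\int J^\dagger J\,d\mathbf k$, which has trace 2, gives $V^\dagger V=\mathbb 1$. Hence $\|\Psi\|=1$ for symmetric sources. For an asymmetric source, $P$ in Eq. (6) is defined as the squared norm of the transmitted state, with $J_j$ normalized as in the main text.

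### Two-photon state for cylindrical sources

The mirror fixes the points with $\phi=0$. Therefore $J(\theta,0)$ commutes with $\sigma_z$ and equals $\operatorname{diag}(E_p,E_s)=a\mathbb 1+b\sigma_z$. Equations (2) and (12) then give Eq. (3). Equation (4) follows from $|E_p|^2+|E_s|^2=2w$ and $|E_pE_s|=w\sqrt{1-D^2}$.

The functions $f_0=a$, $f_z=b\cos2\phi$ and $f_x=b\sin2\phi$ are orthogonal, with squared norms $1-\epsilon$, $\epsilon/2$ and $\epsilon/2$. Tracing over $\mathbf k$ thus applies $\mathbb 1$, $\sigma_z$ or $\sigma_x$ to each photon with these probabilities. Up to phases, the results on $|\phi^+\rangle$ are as follows.

- Equal operators on the two photons give $|\phi^+\rangle$.
- A single $\sigma_z$ gives $|\phi^-\rangle$.
- A single $\sigma_x$ gives $|\psi^+\rangle$.
- One $\sigma_z$ and one $\sigma_x$ give $|\psi^-\rangle$.

Summing the probabilities yields Eq. (5). A Bell-diagonal state with largest weight $\lambda$ has $C=\max(0,2\lambda-1)$ [20], and here only $F$ can exceed $1/2$. For equal $\epsilon$, $2F-1=(1-\epsilon)(1-3\epsilon)$.

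In vacuum, $E_p/E_s=x\equiv\cos\theta$, $|E_s|$ is constant, and the measure is $dx\,d\phi$. With all integrals over $\cos\theta_{\max}\le x\le1$ and $N=\frac12\int(1+x^2)dx$,

$$
\epsilon=\frac{1}{4N}\int(1-x)^2dx,\qquad \kappa=\frac1{4N}\int(1+|x|)^2dx,\qquad 1-\int wD\,d\mathbf k=\frac1N\int x^2dx .
$$

These equal $(1/8,\,7/8,\,1/2)$ for the hemisphere and $(1/2,\,7/8,\,1/2)$ for the full sphere. Equations (5)–(7) then give Table 2.

### Limit for a mask followed by polarization-blind optics

One photon undergoes the map $W=(T\otimes\mathbb 1)MV$. Here $\|M(\mathbf k)\|\le1$, and $T$ is a contraction from $\mathcal H$ to the space of all output spatial modes.

*A single output mode.* For a unit output mode $v$, set $h=T^\dagger v$, so that $\|h\|\le1$. The Jones matrix into this mode is

$$
A(v)=(\langle v|\otimes\mathbb 1)W=\int\overline{h(\mathbf k)}\,M(\mathbf k)J(\mathbf k)\,d\mathbf k .
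$$

Let $\|\cdot\|_1$ be the sum of the singular values. We use, in turn, the arithmetic–geometric mean inequality, the triangle inequality with $\|MJ\|_1\le\|J\|_1$, and the Cauchy–Schwarz inequality:

$$
|\det A(v)|\le\tfrac14\|A(v)\|_1^2\le\tfrac14\Big(\int|h|\,\|J\|_1\,d\mathbf k\Big)^2\le\tfrac14\int\|J\|_1^2\,d\mathbf k=\kappa . \tag{13}
$$

The last equality holds because the singular values of $J$ obey $t_1^2+t_2^2=2w$ and $t_1t_2=w\sqrt{1-D^2}$.

*Many output modes.* We adapt the decomposition method of Wootters [20]. The Pauli expansion of $W$ contains four spatial vectors. Hence $W=\sum_{l=1}^4|v_l\rangle\otimes A_l$, with orthonormal $v_l$ and $A_l=A(v_l)$, after adding empty modes if necessary.

The function $\det\sum_lz_lA_l$ is a quadratic form $z^{\mathsf T}\tau z$, with $\tau$ complex symmetric. A change of orthonormal basis mixes the $A_l$ by an arbitrary unitary $\Omega$ and maps $\tau$ to $\Omega\tau\Omega^{\mathsf T}$. By the Takagi factorization, we may choose the basis so that

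$$
\det\sum_lz_lA_l=\sum_l\lambda_lz_l^2,\qquad\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4\ge0 .
$$

Equation (13) gives $\lambda_1=\det A_1\le\kappa$.

We change basis once more, setting $B_m=\frac12\sum_lH_{ml}\zeta_lA_l$. Here $H$ is a $4\times4$ Hadamard matrix with entries $\pm1$, and $\zeta=(1,i,1,i)$. Every $B_m$ has determinant $(\lambda_1-\lambda_2+\lambda_3-\lambda_4)/4$, which lies between $0$ and $\lambda_1/4$. Therefore

$$
\sum_{m=1}^4|\det B_m|\le\kappa . \tag{14}
$$

*Two photons.* Let $B_m$ and $B'_{m'}$ be these matrices for photons 1 and 2. The unnormalized output state $P\rho$ is the sum of $|\varphi_{mm'}\rangle\langle\varphi_{mm'}|$, where $|\varphi_{mm'}\rangle=(B_m\otimes B'_{m'})|\phi^+\rangle$.

For a pure state, the squared norm times the concurrence is twice the modulus of the determinant of its coefficient matrix. Here that matrix is $B_mB_{m'}'^{\mathsf T}/\sqrt2$. Convexity of the concurrence, as used for the product bound of Ref. [21], gives

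$$
PC\le\sum_{m,m'}|\det B_m|\,|\det B'_{m'}|\le\kappa_1\kappa_2 .
$$

*Attainment.* For a symmetric source, use the polar decomposition to choose a unitary $M(\mathbf k)$ with $MJ=(J^\dagger J)^{1/2}$. Let $T$ project onto the unit mode $h=\|J\|_1/(2\sqrt\kappa)$. This mode is invariant under the group, and $(J^\dagger J)^{1/2}$ obeys Eq. (2).

The matrix $A=\int h\,(J^\dagger J)^{1/2}d\mathbf k$ therefore commutes with the group and is a multiple of $\mathbb 1$. Its trace is $2\sqrt\kappa$, so $A=\sqrt\kappa\,\mathbb 1$. The output is $|\phi^+\rangle$ with $P=\kappa_1\kappa_2$.

### Limits for each ingredient alone

Consider a cylindrical source with no mask. Then $A(v)=\sum_\mu\langle h|f_\mu\rangle\sigma_\mu$, with $\sigma_0=\mathbb 1$. Since the $f_\mu$ are orthogonal, Bessel's inequality gives

$$
|\det A(v)|\le\sum_\mu|\langle h|f_\mu\rangle|^2\le\max(1-\epsilon,\ \epsilon/2).
$$

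For $\epsilon\le2/3$, the preceding proof thus holds with $1-\epsilon$ in place of $\kappa$. Projecting onto $h\propto a$ attains the bound with $C=1$. This proves the formula for $P_{\rm blind}$.

Now take masks alone, write $N_j=M_jJ_j$, and suppose that $P>0$ and $C=1$. A two-qubit state with $C=1$ is pure and maximally entangled. Hence $N_1(\mathbf k)N_2(\mathbf k')^{\mathsf T}$ is a multiple of one fixed unitary for almost all $(\mathbf k,\mathbf k')$.

Fix a $\mathbf k'$ for which this holds at almost every $\mathbf k$, with a nonzero multiple on a set of positive measure. Then $N_2(\mathbf k')$ is invertible, so $N_1=c_1(\mathbf k)A_1$ with $A_1$ constant and $|\det A_1|=1$. In the same way, $N_2=c_2(\mathbf k')A_2$. The matrix $A_1A_2^{\mathsf T}$ is then unitary, and $P=\|c_1\|^2\|c_2\|^2$.

At each $\theta$, let $e(\phi)$ be the real unit vector, radial or azimuthal, for which $\|Je\|=t_2\equiv\min(|E_p|,|E_s|)$. Passivity requires $\|Ne\|\le\|Je\|$, that is,

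$$
|c|^2\le \frac{t_2^2}{e^{\mathsf T}\Gamma e},\qquad \Gamma=\operatorname{Re}(A^\dagger A).
$$

The average of $1/(e^{\mathsf T}\Gamma e)$ over $\phi$ is $(\det\Gamma)^{-1/2}$. Moreover, $\det\Gamma=1+[\operatorname{Im}(A^\dagger A)_{12}]^2\ge1$. Therefore $\|c\|^2\le\int t_2^2\,d\mathbf k=\int w(1-D)\,d\mathbf k$.

The passive mask $M=t_2J^{-1}$, set to zero where $J$ is singular, attains this value. This proves the formula for $P_{\rm mask}$.

### Construction of the decoder

Define the polarization-blind image transformations

$$
(Sf)(\theta,\phi)=f(\theta,-\phi),\qquad (Rf)(\theta,\phi)=f(\theta,\phi+2\pi/n).
$$

A balanced interferometer with $S$ in one arm has output operators $(1\pm S)/2$. Next, consider an interferometer that splits the beam equally among $n$ arms, applies $R^t$ in arm $t$, and recombines the arms on a Fourier multiport. Its output operators are

$$
\Pi_m=\frac1n\sum_{t=0}^{n-1}e^{-2\pi imt/n}R^t,\qquad m=0,\dots,n-1 .
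$$

These are the orthogonal projectors onto $\ell\equiv m \pmod n$, and they sum to the identity. The two stages in sequence implement $K_{m\pm}=\Pi_m(1\pm S)/2$. The device is lossless, because

$$
\sum_{m,\pm}K_{m\pm}^\dagger K_{m\pm}=\sum_\pm\frac{1\pm S}{2}\Big(\sum_m\Pi_m\Big)\frac{1\pm S}{2}=1 .
$$

Equation (2) for the mirror reads $SJ=\sigma_zJ\sigma_z$. Thus $f_0$ and $f_z$ are even under $S$, while $f_x$ and $f_y$ are odd.

For the rotations, Eqs. (2) and (12) give $\Pi_0J=f_0\mathbb 1+f_y\sigma_y$. Thus $\Pi_0$ fixes $f_0$ and $f_y$ and annihilates $f_x$ and $f_z$. Consequently, for $m\neq0$,

$$
K_{0+}J=f_0\mathbb 1,\quad K_{0-}J=f_y\sigma_y,\quad K_{m+}J=(\Pi_mf_z)\sigma_z,\quad K_{m-}J=(\Pi_mf_x)\sigma_x . \tag{15}
$$

Each port carries a single Pauli matrix, which does not depend on the pattern. The plates of Table 1 apply that matrix again, up to a phase, and leave a scalar function times $\mathbb 1$. Collecting the $2n$ scalar functions into one vector $\chi$ gives

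$$
U_nV=|\chi\rangle\otimes\mathbb 1 . \tag{16}
$$

Since $U_n$ and $V$ are isometries, $\|\chi\|=1$. Applying Eq. (16) to both photons proves Eq. (9).

For Eq. (8), take $n=4$ in the definition of $R$. Then $Ra=a$ and $RQ=-Q$, so the ports $(1\pm R)/2$ carry $a\mathbb 1$ and $bQ$.

If the patterns depend on frequency, Eq. (16) holds at each frequency, with the same $U_n$ and an unnormalized $\chi(\omega)$. For a degenerate cascade with joint spectral amplitude $\xi(\omega,\omega')$, the output is $\xi(\omega,\omega')|\chi_1(\omega)\rangle|\chi_2(\omega')\rangle\otimes|\phi^+\rangle$. The polarization still factors out.

Equation (16) is an operator identity. If the emitter prepares an imperfect dipole state $\rho_0$, and the patterns are constant across each line, the decoder returns $\rho_0$. A centred single-mode fibre with rotationally invariant mode $h$ applies $\int\bar hJ\,d\mathbf k=\langle h|f_0\rangle\mathbb 1$, and so also returns $\rho_0$. This justifies the comparison with the single-mode data of Ref. [3].

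### Necessity of the symmetry

A closed subgroup of $O(2)$ that contains no $C_{nv}$ with $n\ge3$ is a rotation group, a single-mirror group or $C_{2v}$. Its elements share an orthonormal eigenbasis $e_1,e_2$, which is circular in the first case and linear in the others. For any unit functions $v_1(\theta)$ and $v_2(\theta)$, the pattern

$$
J_1=v_1|e_1\rangle\langle e_1|+v_2|e_2\rangle\langle e_2|
$$

obeys Eq. (2) and defines an isometry. Take any pattern of the same form for photon 2. The state $|\Psi\rangle$ then carries one ebit.

The most general device acting on photon $j$ is a completely positive, trace-non-increasing map $\Lambda_j$ with a qubit output. Put $|x_l\rangle=|v_l\rangle|e_l\rangle$ and fix $v_1$. The condition $\Lambda_1(|x_2\rangle\langle x_1|)=0$ consists of four linear equations for $v_2$. It therefore has a unit solution in any five-dimensional space of radial functions. Taking the adjoint gives $\Lambda_1(|x_1\rangle\langle x_2|)=0$.

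Since $|\phi^+\rangle=2^{-1/2}\sum_l|e_l\rangle|\bar e_l\rangle$, the unnormalized output is

$$
\frac12\sum_{l=1}^2\Lambda_1\big(|x_l\rangle\langle x_l|\big)\otimes\Lambda_2\big(V_2|\bar e_l\rangle\langle\bar e_l|V_2^\dagger\big),
$$

which is separable or zero. This statement concerns all patterns allowed by the symmetry. It does not exclude devices tailored to a known pattern or to a narrower family of cavities.

### Phase errors, displaced emitters and axial dipoles

With a phase error, the ports of Eq. (8) become $(1\pm e^{i\gamma}R)/2$. After the q-plate, and up to a common phase, they carry

$$
a\cos\tfrac\gamma2\;\mathbb 1-ib\sin\tfrac\gamma2\;Q\qquad\text{and}\qquad b\cos\tfrac\gamma2\;\mathbb 1-ia\sin\tfrac\gamma2\;Q .
$$

Both have the form of Eq. (3). The total weight of the $Q$ terms is $\sin^2(\gamma/2)\int(|a|^2+|b|^2)\,d\mathbf k=\sin^2(\gamma/2)$, which proves Eq. (10). Equation (5) is affine in each $\epsilon_j$, so independent fluctuations replace $\epsilon$ by $(1-\langle\cos\gamma\rangle)/2$.

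Now let $n$ be even, and let $V_j(\mathbf d)$ be the emission map of an emitter displaced by $\mathbf d$, scaled so that $V_j(0)$ is an isometry. Assume that it is twice continuously differentiable on the segment from $-\mathbf d$ to $\mathbf d$. Let $L_1$ and $L_2$ bound the operator norms of its first and second derivatives along that segment, for both photons.

The 180° rotation, $g=-\mathbb 1$, is a symmetry of the structure and reverses $\mathbf d$. Hence $J(-\mathbf k;\mathbf d)=J(\mathbf k;-\mathbf d)$, and the even-$\ell$ and odd-$\ell$ parts of $V(\mathbf d)$ are

$$
V^{\rm e}=\tfrac12[V(\mathbf d)+V(-\mathbf d)],\qquad V^{\rm o}=\tfrac12[V(\mathbf d)-V(-\mathbf d)] .
$$

Taylor's theorem gives $\|V^{\rm e}-V(0)\|\le\delta\equiv L_2d^2/2$ and $\|V^{\rm o}\|\le L_1d$.

The parity of $\ell$ commutes with $S$ and with every $\Pi_m$. Discarding the ports with odd $m$ is therefore equivalent to decoding $\Psi^{\rm e}=(V_1^{\rm e}\otimes V_2^{\rm e})\phi^+$. This vector lies within $2\delta+\delta^2$ of the state $\Psi_0$ of a centred emitter. The decoder preserves inner products and maps $\Psi_0$ to a state with polarization $\phi^+$, so

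$$
F\ge\frac{|\langle\Psi_0|\Psi^{\rm e}\rangle|^2}{\|\Psi^{\rm e}\|^2}=1-\min_{z\in\mathbb C}\|\Psi_0-z\Psi^{\rm e}\|^2\ge1-(2\delta+\delta^2)^2 .
$$

The discarded weight is at most

$$
\|V_1^{\rm o}\|^2\|V_2(\mathbf d)\|^2+\|V_1(\mathbf d)\|^2\|V_2^{\rm o}\|^2\le2L_1^2d^2(1+L_1d)^2 ,
$$

while the total weight tends to one as $d\to0$. This proves Eq. (11).

Finally, the pupil field $\mathbf E_z$ of a centred axial dipole obeys $\mathbf E_z(g\mathbf k)=g\mathbf E_z(\mathbf k)$. Taking $g=-\mathbb 1$ shows that it contains only odd $\ell$, whereas Eq. (2) shows that the in-plane dipoles contain only even $\ell$. For the atomic dipole state $(|xx\rangle+|yy\rangle+|zz\rangle)/\sqrt3$, discarding odd $\ell$ removes the last term and leaves the first two unchanged. Equation (9) then applies.

## Data availability

This work is analytical and generated no data. All measured values are those of Ref. [3].

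## Code availability

No code or numerical simulation was used.
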